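\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cox{\mathcal{R}}
\def\bangle#1{\langle #1 \rangle}

\title{On the Cox ring of the blown up weighted projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Cox ring of the blow-up of a weighted projective plane
at a general point whenever some curve of multiplicity one is disjoint
from another curve. The ring is Gorenstein, and its minimal generators,
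which can have arbitrarily high Rees multiplicity, are indexed by two
Hilbert bases. Moreover, for each $k \le 5$ we determine all weights
for which the Cox ring is generated in Rees multiplicity at most $k$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\KK$ of characteristic zero and
pairwise coprime positive integers $a,b,c$. Blowing up the point
$\mathbf{1} = [1,1,1]$ of $\PP(a,b,c)$ gives a surface $X = X(a,b,c)$
with exceptional curve $E$. We would like to know when $X$ is a Mori
dream surface, and to find generators and relations for its Cox ring.
Let $S = \KK[x,y,z]$ be graded by $a,b,c$, let $I \subseteq S$ be the
ideal of $\mathbf{1}$, and let $I^{(\mu)}$ be its $\mu$-th symbolic power,
with $I^{(\mu)} = S$ for $\mu \le 0$. Then
$$
\cox(X) \ = \ \bigoplus_{\mu \in \ZZ} I^{(\mu)} t^{-\mu},
$$
see~\cite{Cu,HKL}. The elements of $I^{(\mu)}_d t^{-\mu}$ have degree
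$(d,-\mu) \in \ZZ^2 = {\rm Cl}(X)$ and \emph{Rees multiplicity} $\mu$.

Hausen, Keicher and Laface~\cite[Thm.~1.1]{HKL} show that $\cox(X)$ is
generated in Rees multiplicity at most one precisely when one weight
belongs to the monoid generated by the other two.
\emph{We exclude this case throughout the paper.}
In~\cite[Thm.~1.2]{HKL} they characterize generation in Rees
multiplicity at most two and give the relations up to saturation.
In the language of symbolic Rees algebras, criteria for multiplicity two
and three go back to Herzog and Ulrich~\cite{HU} and to Goto, Nishida and
Shimoda~\cite{GNS2}. Reed~\cite{Re} treats multiplicity four for
self-linked $I$.

Our first result extends~\cite[Thm.~1.2]{HKL} from two to any $n \ge 2$.
Put $P := \{ib+jc; \ i,j \in \ZZ_{\ge 1}\}$ and consider the condition
\begin{itemize}
\item[$(A_n)$]
$na \in P$, and for $l = 0, \ldots, n-1$ at most $l$ of the numbers $ja$
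with $ln \le j < (l+1)n$ belong to $P$.
\end{itemize}
If it holds, write $na = qb+rc$ with $q,r \ge 1$ and set
$$
\Lambda \ := \ \{(\mu,\kappa) \in \ZZ^2; \
\mu c + \kappa q \equiv \mu b - \kappa r \equiv 0 \bmod n\}.
$$
Let $w_i = (\mu_i,\kappa_i)$, where $i = 1, \ldots, N$, be the vectors with
$\mu_i > 0$ in the Hilbert bases of the two monoids
$\{(\mu,\kappa) \in \Lambda; \ \mu \ge 0, \ \pm\kappa \ge 0\}$, ordered by
decreasing slope. We write $\kappa^\pm := \max(\pm\kappa,0)$.

\begin{theorem}
\label{thm:one}
For $X = X(a,b,c)$, the following two conditions are equivalent.
\begin{enumerate}
\item
There are disjoint irreducible curves $C,D \subseteq X$ with
$C \cdot E = 1$.
\item
For some ordering of $a,b,c$ and some $n \ge 2$, condition $(A_n)$ holds.
\end{enumerate}
Moreover, under $(A_n)$ the ring $\cox(X)$ is finitely generated and
Gorenstein. It has a minimal system of generators
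$x,y,z,s,s_1,\ldots,s_N,t$ with degree matrix
$$
\left[
\begin{array}{cccccccc}
a & b & c & na & d_1 & \cdots & d_N & 0 \\
0 & 0 & 0 & -1 & -\mu_1 & \cdots & -\mu_N & 1
\end{array}
\right],
\qquad
d_i = \frac{\mu_i bc + \kappa_i^+ qb + \kappa_i^- rc}{n}.
$$
The highest Rees multiplicity of a generator is $n$, and it occurs once.
The ideal of relations is generated by $N(N+3)/2$ polynomials, and
$\cox(X)/\bangle{s}$ is isomorphic to the subalgebra
$$
\KK\bigl[Y^qZ^r,\, Y^n,\, Z^n,\, t,\,
Y^{q\kappa_i^+}Z^{r\kappa_i^-}U^{\mu_i}; \ 1 \le i \le N\bigr]
\ \subseteq \
\KK[Y,Z,U,t]/\bangle{Ut - Y^c + Z^b}.
$$
\end{theorem}

Condition $(A_2)$ is the one of~\cite[Thm.~1.2]{HKL}. There $N=3$, and
we confirm the expectation of~\cite{HKL} that the nine relations listed
in that theorem generate a prime ideal; see Corollary~\ref{cor:prime}.
Every $n$ occurs: take coprime $b,c \ge n^2$ with $n \mid b+c$, and
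$a = (b+c)/n$. A smaller example is $(5,12,13)$, which satisfies $(A_5)$.
Its vectors $w_i$ are $(1,2)$, $(3,1)$, $(5,0)$, $(2,-1)$, $(1,-3)$,
with $d_i = 36, 96, 156, 65, 39$.

If $X$ has a curve of multiplicity one and non-positive
self-intersection, we obtain an answer for every bound on the
Rees multiplicity.

\begin{corollary}
\label{cor:neg}
Assume $\dim S_d \ge 2$ for some $d \le \sqrt{abc}$, and let $k \ge 2$.
Then $\cox(X)$ is generated in Rees multiplicity at most $k$ if and only if
$(A_n)$ holds for some $n \le k$ and some ordering of $a,b,c$.
If $\cox(X)$ is finitely generated, then it is Gorenstein.
\end{corollary}

Condition $(A_n)$ is an arithmetic form of the condition EMU of Ebina,
Matsuura and Uchisawa. In the presence of a curve with $C \cdot E = 1$ and
$C^2<0$, Kurano and Nishida~\cite{KN} proved that EMU implies finite
generation. Inagawa and Kurano~\cite{IK} proved the converse, conjectured
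by He~\cite{He}. So for $C^2<0$ the equivalence in Theorem~\ref{thm:one}
is theirs. What we add is the structure of the Cox ring, and a short proof
of the equivalence which works for any sign of $C^2$. In positive
characteristic, finitely generated symbolic Rees algebras of such ideals
need not be Cohen--Macaulay~\cite{MG}.

Our second result makes no assumption on the curves of $X$. It carries
the classification of~\cite{HKL} from Rees multiplicity two up to five.

\begin{theorem}
\label{thm:five}
For $X = X(a,b,c)$ and $2 \le k \le 5$, the following two conditions
are equivalent.
\begin{enumerate}
\item
The ring $\cox(X)$ is generated in Rees multiplicity at most $k$.
\item
For some ordering of $a,b,c$, we have $(A_n)$ with $2 \le n \le k$, or
$(B_n)$ with $3 \le n \le k$, or $(C)$ and $k \ge 4$, or $(D)$ and $k=5$.
\end{enumerate}
Here the additional conditions are
\begin{itemize}
\item[$(B_n)$]
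$2a = qb+rc$ with integers $q,r$ such that $q/c$ and $r/b$ lie in
$\bigl(\frac{n-2}{n}, \frac{n-1}{n+1}\bigr]$,
\item[$(C)$]
$b=7$, $c \equiv 5a \bmod 7$ and $11/5 \le c/a < 8/3$,
\item[$(D)$]
$b=4$ and $7/5 < c/a < 5/3$.
\end{itemize}
Moreover, for every $n \ge 3$, condition $(B_n)$ implies generation in
Rees multiplicity at most~$n$.
\end{theorem}

The cases $k=4,5$ appear to be new, apart from the self-linked ideals
studied in~\cite{Re}; for weights containing $4$, see also~\cite{GNS3}.
We do not obtain the complete list for $k \ge 6$, and we do not decide
finite generation for all weights.

\tableofcontents

\section{Disjoint pairs I}
\label{sec:pairs1}

In this section we fix the notation and prove
Proposition~\ref{prop:key}, on which Theorem~\ref{thm:one} rests.
The \emph{multiplicity} of a homogeneous $f \in S$ is that of $V(f)$ at
$\mathbf{1}$. For coprime $f,g$ of multiplicities $m,n$, intersecting the
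strict transforms gives
\begin{equation}
\label{eq:bezout}
\deg(f) \deg(g) \ \ge \ mn \cdot abc,
\end{equation}
with equality if and only if these strict transforms are disjoint.

\begin{definition}
A \emph{disjoint pair} consists of two non-associated irreducible
homogeneous polynomials $f,g \in S$ for which~\eqref{eq:bezout} is
an equality.
\end{definition}

Both members of a disjoint pair have positive multiplicity.
If~\eqref{eq:bezout} is an equality for coprime $f,g$, then it is one
for any irreducible factors of $f$ and $g$.

\begin{remark}
\label{rem:hkl}
We use the following part of~\cite[Prop.~2.4, Rem.~2.5]{HKL}.
If $\cox(X)$ is finitely generated, then there is a disjoint pair
$f_1,f_2$ of multiplicities $m_1,m_2$ such that
$\deg(f_1) \le m_1\sqrt{abc}$ and every homogeneous system of generators
of $\cox(X)$ contains elements of Rees multiplicities $m_1$ and $m_2$.
As $S$ is Noetherian, generation in bounded Rees multiplicity implies
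finite generation.
\end{remark}

We work with lattice points, as in~\cite{GK,He,KN}. Choose a basis $u,v$
of the group of Laurent monomials of degree zero in $x,y,z$. After
division by a Laurent monomial of degree $d$, the space $S_d$ becomes the
span of the $u^iv^j$ with $(i,j)$ in a triangle $\Delta_d$ of area
$d^2/(2abc)$, and multiplicity becomes the order of vanishing at $u=v=1$.
These triangles are homothetic. Their sides correspond to the variables,
and the weight of a variable is the absolute value of the determinant of
the primitive normals of the other two sides. A curve avoids a toric fixed
point if and only if the corresponding vertex is in the support of
its equation. \emph{Column $i$} of a subset of the plane consists of its
lattice points with first coordinate $i$.

\begin{definition}
A finite subset of $\ZZ^2$ is \emph{admissible of width $\mu$} if it
consists of $\mu+1$ consecutive columns, each a non-empty interval, and for
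$1 \le l < \mu$ at most $l+1$ of these columns have at most $l$ points.
\end{definition}

The next lemma is essentially the reason for the sufficiency of EMU
in~\cite{KN}.

\begin{lemma}
\label{lem:exist}
An admissible set of width $\mu$ supports a Laurent polynomial $G$ of
multiplicity $\mu$ with $G(u,1) = u^{i_0}(1-u)^\mu$, where $i_0$ is the
index of its first column.
\end{lemma}

\begin{proof}
Start with any $G$ having the required support and restriction to $v=1$,
and expand $G = \sum_l P_l(u)(v-1)^l$. We achieve
$(1-u)^{\mu-l} \mid P_l$ successively for $l = 1, \ldots, \mu-1$.
If column $i$ has more than $l$ points, then adding a multiple of a
suitable $u^iv^j(v-1)^l$ changes $P_l$ by any multiple of $u^i$ and
preserves $P_0, \ldots, P_{l-1}$. There are at least $\mu-l$ such $i$.
By Vandermonde's determinant, these $u^i$ span
$\KK[u^{\pm 1}]/\bangle{(1-u)^{\mu-l}}$.
\end{proof}

Call $G$ \emph{balanced} of width $\nu$ and slope $\sigma$ if it has
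multiplicity $\nu$ and is of the form
$$
G \ = \ 1 + G_1(v)u + \ldots + G_\nu(v)u^\nu,
\qquad
G_\nu = (-1)^\nu v^{\sigma\nu}.
$$
Factor such a polynomial as $(1-\xi_1u) \cdots (1-\xi_\nu u)$ over an
algebraic closure of $\KK(v)$. Its \emph{power sums} are
$\pi_i := (\xi_1^i + \ldots + \xi_\nu^i)/\nu \in \KK[v^{\pm 1}]$,
where $i \in \ZZ$.

\begin{lemma}
\label{lem:power}
Let $G$ be balanced of slope $\sigma$, and substitute $v = e^\tau$. Then
$$
\pi_i \ = \ 1 + \sigma i \tau + \sum_{l \ge 2} Q_l(i)\tau^l
\qquad \text{for all } i \in \ZZ,
$$
where $Q_l$ is a polynomial of degree at most $l$ divisible by $i^2$.
\end{lemma}

\begin{proof}
We have $G = \sum_l c_l(\tau)(u-1)^{\nu-l}$, where $c_0$ is a unit of
$\KK[[\tau]]$ and $\tau^l \mid c_l$. Hence $\xi_j = \exp(\tau\eta_j)$ with
Puiseux series $\eta_j$ of non-negative order. Thus
$\pi_i = \sum_l \gamma_l (i\tau)^l/l!$, where
$\gamma_l := \sum_j \eta_j^l/\nu$ lies in $\KK[[\tau]]$ by Galois
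invariance. Finally, $\xi_1 \cdots \xi_\nu = v^{\sigma\nu}$ gives
$\gamma_1 = \sigma$.
\end{proof}

Now fix rational numbers $-\beta < \sigma < \alpha$. For $i \in \ZZ$ and
$l \ge 1$, put
$$
V_i := {\rm span}\bigl(v^j; \ \sigma i \le j \le \max(\alpha i,-\beta i)\bigr),
\quad
\lambda_i := \dim V_i,
\quad
\rho(l) := \#\{i \ne 0; \ \lambda_i \le l\}.
$$
For $\nu \ge 1$ with $\sigma\nu \in \ZZ$, let $\Delta(\nu)$ be the triangle
above the segment from $(0,0)$ to $(\nu,\sigma\nu)$ whose left and right
sides have slopes $\alpha$ and $-\beta$. For $0 \le i \le \nu$, its
column $i$ has $\min(\lambda_i,\lambda_{i-\nu})$ points.

\begin{proposition}
\label{prop:key}
Let $\sigma$ have denominator $n \ge 2$, and assume that some $\Delta(\nu)$
supports a balanced polynomial $G$ of width $\nu$. Then $\rho(l) \le l-1$
for $1 \le l < n$.
\end{proposition}

\begin{proof}
For $i,i'$ of the same sign we have $V_iV_{i'} \subseteq V_{i+i'}$.
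Newton's identities for the $\xi_j$ and for the $\xi_j^{-1}$ therefore show
$\pi_i \in V_i$ for all $i$. Since $\sigma \notin \ZZ$,
Lemma~\ref{lem:power} shows that $\pi_{\pm 1}$ has at least two terms.
So $\lambda_{\pm 1} \ge 2$. From
\begin{equation}
\label{eq:super}
\lambda_{i+i'} \ \ge \ \lambda_i + \lambda_{i'} - 1
\qquad \text{for } ii' > 0
\end{equation}
we see that $\lambda_i$ increases strictly with $|i|$ on each side of zero.
In particular $\rho(1)=0$. Write $\rho = \rho_+ + \rho_-$ according to the
sign of $i$. Then~\eqref{eq:super} also gives
$\rho_\pm(l+l') \le \rho_\pm(l) + \rho_\pm(l') + 1$.

As in~\cite{IK}, we look at the first failure of the assertion. Suppose
that $k$ is minimal with $\rho(k) \ge k$, and that $k<n$. Then $k \ge 2$,
and for $0<l<k$ we have $k \le \rho(k) \le \rho(l)+\rho(k-l)+2 \le k$. Hence
\begin{equation}
\label{eq:first}
\rho(l) = l-1, \qquad \rho(k) = k, \qquad
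\rho_\pm(k) = \rho_\pm(l) + \rho_\pm(k-l) + 1.
\end{equation}
Put $p := \rho_+(k)$ and $p' := \rho_-(k)$. Then $p+p'=k$, and taking $l=1$
shows $p,p' \ge 1$ and $\lambda_p = \lambda_{-p'} = k$. By symmetry we
may assume $p \ge p'$. We construct two further balanced polynomials.

Choose $e \in \ZZ$ with $V_p = v^eV_{-p'}$. By~\eqref{eq:first} and
Lemma~\ref{lem:exist}, there is a balanced $G'$ of width $k$ and slope
$\sigma' = e/k$ with $G'_i \in V_i$ for $i \le p$ and
$G'_i \in v^eV_{i-k}$ for $i \ge p$. Its power sums satisfy
$\pi'_i \in V_i$ for $-p' \le i \le p$. Since $k<n$, we have
$\sigma' \ne \sigma$.

For $0<i<p$, apply~\eqref{eq:first} with $l = \lambda_i$. We obtain
$\rho_+(k-l) = p-i-1$, so $\lambda_i + \lambda_{p-i} \ge k+1$.
Thus~\eqref{eq:super} is an equality for $i$ and $p-i$, which forces
$$
\lceil \sigma i \rceil + \lceil \sigma(p-i) \rceil \ = \ \lceil \sigma p \rceil.
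$$
None of $\sigma, 2\sigma, \ldots, p\sigma$ is an integer. So $V_i$ and
$v^{\lfloor \sigma p \rfloor}V_{i-p}$ start with the same power of $v$,
and one contains the other. Lemma~\ref{lem:exist} now gives a balanced $G''$
of width $p$ and slope $\sigma'' = \lfloor \sigma p \rfloor/p$ with $G''_i$
in both of these spaces for $0<i<p$. Moreover,
$1 \in v^{\lfloor \sigma p \rfloor}V_{-p}$. Newton's identities give
$$
\pi''_i \in V_i \quad \text{for } -p \le i < p,
\qquad\qquad
\pi''_p \in \pm v^{\lfloor \sigma p \rfloor} + V_p.
$$

Now consider
$$
\theta_i \ := \ (\sigma'-\sigma'')\pi_i + (\sigma''-\sigma)\pi'_i
+ (\sigma-\sigma')\pi''_i.
$$
By Lemma~\ref{lem:power}, we have $\theta_i = \sum_{l \ge 2} Q_l(i)\tau^l$
with $\deg Q_l \le l$ and $i^2 \mid Q_l$. Let $2 \le l \le k$ and assume
that $Q_2, \ldots, Q_{l-1}$ vanish. There are $l-1$ indices $i \ne 0,p$
with $\lambda_i \le l$. For each of them, $\theta_i \in V_i$ vanishes to
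order at least $\lambda_i$ at $v=1$, so $\theta_i = 0$. Thus $Q_l$ has
$l+1$ zeros, counted with multiplicity, and $Q_l=0$.

It follows that $\theta_p$ vanishes to order at least $k+1$ at $v=1$.
As it involves only $k+1$ consecutive powers of $v$, it is zero. But its
coefficient at $v^{\lfloor \sigma p \rfloor}$ is $\pm(\sigma-\sigma') \ne 0$;
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}

We first relate $(A_n)$ to the preceding section. Let $f = x^n - y^qz^r$ be
homogeneous and irreducible, with $q,r \ge 1$. Then $n \ge 2$ and
$\gcd(n,q,r)=1$. The Laurent monomials of degree zero are the
$$
\chi^{(\mu,\kappa)} \ := \
x^\kappa\, y^{-(\mu c+\kappa q)/n}\, z^{(\mu b-\kappa r)/n},
\qquad (\mu,\kappa) \in \Lambda.
$$
Here $\mu \cdot (a,b,c)$ is the cross product of the exponent vector with
$(n,-q,-r)$. As the latter is primitive, $\mu$ takes all integer values.
So does $\kappa$, because $\gcd(b,c)=1$. Hence $\Lambda$ has a basis
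$(1,\ell)$, $(0,n)$ with $\gcd(\ell,n)=1$. Let $u,v$ be the corresponding
monomials and put
$$
\sigma := -\frac{\ell}{n}, \qquad
\alpha := \sigma + \frac{b}{nr}, \qquad
\beta := \frac{c}{nq} - \sigma.
$$
Then $f = y^qz^r(v-1)$, and division by $y^{mc}$ identifies $\Delta_{mbc}$
with $\Delta(mn)$. The number $\lambda_i$ counts the $(i,\kappa) \in \Lambda$
with $0 \le \kappa \le \max(ib/r,-ic/q)$.

\begin{lemma}
\label{lem:An}
In this situation, the following are equivalent.
\begin{enumerate}
\item Condition $(A_n)$ holds.
\item The lattice points of $\Delta(n)$ form an admissible set of width $n$.
\item The binomial $f$ belongs to a disjoint pair.
\item We have $\rho(l) \le l-1$ for $1 \le l < n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Columns $0$ and $n$ of $\Delta(n)$ have one point each. Given $0<i<n$ and
$l \ge 0$, take $j \equiv \ell i \bmod n$ with $ln < j < (l+1)n$.
Column $i$ has more than $l$ points if and only if some monomial of
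degree $bc$ has $x$-exponent $j$, that is, $bc-ja \in \bangle{b,c}$.
The monoid $\bangle{b,c}$ is symmetric with Frobenius number $bc-b-c$, so
this means $ja \notin P$. Since $lna \in P$ for $l \ge 1$,
conditions~(i) and~(ii) are equivalent.

If~(ii) holds, Lemma~\ref{lem:exist} gives a polynomial of degree $bc$ and
multiplicity $n$ that is not divisible by $f$. Then~\eqref{eq:bezout} is an
equality, whence~(iii).

If $f,g$ is a disjoint pair, then $V(g)$ avoids the points $[0,1,0]$ and
$[0,0,1]$ of $V(f)$. So $g$ has degree $mbc$ and multiplicity $mn$ for some
$m$, and a scalar multiple of $g/y^{mc}$ is balanced of width $mn$.
Proposition~\ref{prop:key} yields~(iv). Finally, (iv) implies~(ii) because
column $i$ has $\min(\lambda_i,\lambda_{i-n})$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We show that (i) implies (ii). We are given a disjoint pair $f,g$ with $f$
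of multiplicity one. Now $f$ is a linear combination of differences of two
monomials, and one of these is not divisible by $g$. It has multiplicity
one, and all its factors have positive multiplicity because equality holds
in~\eqref{eq:bezout}. So it is irreducible, and we may assume
$f = x^n-y^qz^r$ with $q,r \ge 0$.

Suppose that, say, $r=0$. Then $f = x^b-y^a$, and $V(f)$ consists of
$[0,0,1]$ and the distinct points $[1,1,z]$. As $V(g)$ meets it only in
$\mathbf{1}$, the polynomial $g(1,1,z)$ is a non-zero scalar multiple of
$(z-1)^\nu$, where $\nu c = \deg(g)$. The term $z^{\nu-1}$ shows
$c \in \bangle{a,b}$, which we excluded. So $q,r \ge 1$, and
Lemma~\ref{lem:An} gives $(A_n)$.

From now on assume $(A_n)$. Its case $l=0$ gives $\gcd(n,q,r)=1$, so
$f := x^n-y^qz^r$ is irreducible. Lemma~\ref{lem:An} yields~(i) and the bound
on $\rho$. In particular $\lambda_{\pm 1} \ge 2$, and therefore
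\begin{equation}
\label{eq:large}
b > nr, \qquad c > nq.
\end{equation}

\smallskip
\noindent
\emph{Generators.}
Write $R := \cox(X)$ and $s := ft^{-1}$. Substituting $Y^qZ^r, Y^n, Z^n$ for
$x,y,z$ defines a homomorphism $\Phi \colon R \to \KK[Y,Z,t^{\pm 1}]$.
Its kernel is $sR$, because multiplicities add up under products. The same
substitution sends $u$ to $Z^b/Y^c$ and $v$ to $1$. For
$w = (\mu,\kappa) \in \Lambda$ with $\mu \ge 0$, put
$$
U := (Y^c-Z^b)t^{-1},
\qquad\qquad
e_w := Y^{q\kappa^+}Z^{r\kappa^-}U^\mu.
$$

We first lift the $e_{w_i}$. Let $w_i = (\mu,\kappa)$. Since
$(n,0)$ is primitive in $\Lambda$, it is one of the $w_i$, and all the
others have $\mu<n$. By the symmetry between $y$ and $z$, assume
$\kappa \ge 0$. Divide $S_{d_i}$ by $y^{(\mu c+\kappa q)/n}$.
For $0 \le j \le \mu$, column $j$ of $\Delta_{d_i}$ then corresponds to the
$(j,\kappa') \in \Lambda$ with
$$
0 \ \le \ \kappa' \ \le \ \min\bigl(jb/r, \ \kappa + (\mu-j)c/q\bigr).
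$$
It has at least $\min(\lambda_j,\lambda_{j-\mu})$ points. So these columns
form an admissible set, and Lemma~\ref{lem:exist} gives
$s_i \in I^{(\mu)}_{d_i}t^{-\mu}$ with $\Phi(s_i) = e_{w_i}$.

Next, the non-empty columns of any $\Delta_d$ are consecutive. Indeed, take
lattice points of $\Delta_d$ in columns $i$ and $i' \ge i+2$, and let $i_0$
be the first coordinate of the top vertex. If $i+1 \le i_0$, adding
a vector $(1,j)$ with $v^j \in V_1$ to the first point gives a point of
$\Delta_d$. Otherwise $i'-1 \ge i_0$, and we can add a vector $(-1,j)$ with
$v^j \in V_{-1}$ to the second.

Now let $h \in I^{(\mu)}_d$ with $\mu \ge 1$. Its restriction to $v=1$ is
divisible by $(1-u)^\mu$. By what we just saw, $\Phi(h)$ is a linear
combination of elements $\Phi(M)(1-Z^b/Y^c)^\mu$, where $M$ and
$M' = M\chi^w$ are monomials of $S_d$ for some $w = (\mu,\kappa)$.
If $\kappa \ge 0$, then $y^{(\mu c+\kappa q)/n}$ divides $M$. If
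$\kappa \le 0$, then $z^{(\mu b-\kappa r)/n}$ divides $M'$. In both cases,
$$
\Phi(M)(1-Z^b/Y^c)^\mu t^{-\mu} \ \in \ \Phi(S)e_w.
$$
The map $w \mapsto e_w$ is multiplicative on each of the two monoids, and
$e_{(0,\pm n)} \in \Phi(S)$. So the image $T$ of the part of $R$ of
non-negative Rees multiplicity is generated by the images of
$x,y,z,s_1,\ldots,s_N$, and $\Phi(R) = T[t]$. This is the asserted description
of $R/sR$. By induction on $d$, the elements $x,y,z,s,s_1,\ldots,s_N,t$
generate~$R$.

\smallskip
\noindent
\emph{Relations.}
Put $w_0 := (0,n)$, $w_{N+1} := (0,-n)$, $s_0 := y^q$ and $s_{N+1} := z^r$.
Any two consecutive $w_l$ form a basis of $\Lambda$. So each
$w \in \Lambda$ with $\mu \ge 0$ is a non-negative integral combination
$mw_l + m'w_{l+1}$, and we write $s^w := s_l^ms_{l+1}^{m'}$. In $R/sR$ we have
the $\binom{N+1}{2}$ relations
\begin{equation}
\label{eq:rel1}
s_is_j \ = \ x^{\kappa_i^+ + \kappa_j^+ - (\kappa_i+\kappa_j)^+}\, s^{w_i+w_j},
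\qquad 0 \le i, \quad i+2 \le j \le N+1.
\end{equation}
Moreover, $te_{w_i} = (Y^c-Z^b)e_{w_i}/U$ lies in $T$, which is spanned by
monomials in $Y,Z,U$. So there are monomials $M_i,M_i'$ in
$x,y,z,s_1,\ldots,s_N$ with images $Y^ce_{w_i}/U$ and $Z^be_{w_i}/U$, and in
$R/sR$ we have
\begin{equation}
\label{eq:rel2}
ts_i \ = \ M_i - M_i', \qquad 1 \le i \le N.
\end{equation}

The right hand side of~\eqref{eq:rel1} involves only $s_l$ with $i<l<j$.
We apply first~\eqref{eq:rel2} and then~\eqref{eq:rel1}, always to the two
outermost indices. This reduces every polynomial to a linear combination of
monomials
$$
t^l y^iz^jx^e s^w,
\qquad i<q, \quad j<r, \quad w = (\mu,\kappa), \quad l\mu = 0.
$$
We claim that these have linearly independent images. The image of such a
monomial is $t^lU^\mu Y^{ni+q(e+\kappa^+)}Z^{nj+r(e+\kappa^-)}$, so it suffices
to recover the monomial from these exponents. Now $\mu$ determines $\kappa$
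modulo $n$. Hence $qe$ and $re$ are determined modulo $n$, and so is $e$
once $\kappa^+$ is known modulo $n$. More precisely, put $A := e+\kappa^+$ and
$A' := e+\kappa^- = A-\kappa$. The exponents determine $qA$, $rA'$ and $A-A'$
modulo $n$, and thus $A$ and $A'$ modulo $n$, as $\gcd(n,q,r)=1$. Then they
determine $i$ modulo $q$ and $j$ modulo $r$. This gives $i,j,A,A'$, and
finally $\kappa$ and $e$.

Thus the $N(N+3)/2$ relations~\eqref{eq:rel1} and~\eqref{eq:rel2} define
$R/sR$. Note that $R$ is positively graded by $md-\mu$ for large $m$.
Since $s$ is not a zero divisor, Nakayama's lemma shows that any homogeneous
lifts of these relations generate the ideal of relations of~$R$.

\smallskip
\noindent
\emph{Minimality.}
The relations~\eqref{eq:rel1} have no linear terms, because $n \ge 2$ and the
$w_l$ are indecomposable. By~\eqref{eq:large} and $|\kappa_l|<n$ for
$1 \le l \le N$, none of $x,y,z,s_1,\ldots,s_N$ has its image divisible by $Y^c$
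or $Z^b$. So~\eqref{eq:rel2} has no linear terms either, and our generators
of $R/sR$ are minimal. If $s$ were decomposable, then $f$ would lie in
$\bangle{x,y,z}I + I^{(2)}$, which equals $\bangle{x,y,z}I$ by Euler's formula.
But $(A_n)$ and~\eqref{eq:large} give $ja \notin \bangle{b,c}$ for $0<j<n$.
Hence $I \subseteq \bangle{x^n,y,z}$, and no element of $\bangle{x,y,z}I$
contains the monomial $x^n$.

\smallskip
\noindent
\emph{The Gorenstein property.}
The elements $\Phi(x)^ee_w$ span the algebra of the normal monoid
$\{(\mu,\kappa,A) \in \Lambda \times \ZZ; \ \mu, A, A-\kappa \ge 0\}$, which is
Cohen--Macaulay by Hochster's theorem~\cite[Thm.~6.3.5]{BH}. We saw that $T$
is free over it, with basis the $\Phi(y^iz^j)$, where $i<q$ and $j<r$.
So $T$ has depth three. Let $T_+ \subseteq T$ be the ideal of positive
Rees multiplicities. As $T/T_+ = S/\bangle{f}$ has depth two, $T_+$ has
depth three. The ideal $tT_+ \subseteq T$ is isomorphic to $T_+$, so
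$R/\bangle{s,t} = T/tT_+$ has depth at least two. Since $s,t$ is a regular
sequence and $\dim R = 4$, the ring $R$ is Cohen--Macaulay. It is factorial,
being a Cox ring with free grading group. Hence it is Gorenstein by Murthy's
theorem~\cite[Cor.~3.3.19]{BH}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:neg}]
By Theorem~\ref{thm:one}, it suffices to show that finite generation implies
condition~(i) of that theorem. A binomial $f \in I$ of least degree is
irreducible of multiplicity one, and $\deg(f) \le \sqrt{abc}$. Take $f_1,f_2$
as in Remark~\ref{rem:hkl}. If $f$ is associated to $f_1$, then $f,f_2$ is a
disjoint pair. Otherwise, \eqref{eq:bezout} must be an equality for $f,f_1$.
\end{proof}

In the notation of~\cite[Thm.~1.2]{HKL}, the term $ys_4$ in the last of the
nine generators of $I_2$ has to be read as $y^ns_4$, as homogeneity requires.

\begin{corollary}
\label{cor:prime}
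The ideal $I_2$ of~\cite[Thm.~1.2]{HKL} is prime. It is the full ideal of
relations of $\cox(X)$.
\end{corollary}

\begin{proof}
Under $(A_2)$, the $w_i$ are $(1,1)$, $(2,0)$, $(1,-1)$. The elements called
$s_1,-s_2,s_4,s_3$ in~\cite{HKL} can serve as our $s,s_1,s_2,s_3$. The nine
generators of $I_2$ are relations among them. Modulo $s$ they become, up to
sign, the relations~\eqref{eq:rel1} and~\eqref{eq:rel2}.
\end{proof}

\section{Disjoint pairs II}

We now classify the disjoint pairs of multiplicities between two and five.
Most candidates are ruled out by the following tests. A point of a set is
\emph{lone} if it is the only point of its column.

\begin{lemma}
\label{lem:tests}
Let a finite set $A \subseteq \ZZ^2$ support an irreducible Laurent polynomial
$G$ of multiplicity $\mu \ge 2$.
\begin{enumerate}
\item
The set $A$ has at least $\mu+1$ non-empty columns.
\item
If $A$ lies in $\mu+1$ consecutive columns, its lone points are collinear.
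\item
Remove from $A$ successively the points on lines
$L_\mu, L_{\mu-1}, \ldots, L_{e+1}$, and assume that $L_j$ removes at most $j$
points. Then the rest is not a set of three non-collinear points if $e=2$,
and not a set of six points lying on no conic if $e=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $G(u,1)$ is non-zero and has a $\mu$-fold root at $u=1$, so it
has at least $\mu+1$ terms. This proves~(i). In~(ii), we may assume
$G(u,1) = (1-u)^\mu$. Then $\partial_vG(u,1)$ has degree at most $\mu$ and is
divisible by $(1-u)^{\mu-1}$. So it equals
$(\gamma + \gamma' u\partial_u)(1-u)^\mu$ for some constants, and every
lone point satisfies $j = \gamma + \gamma' i$.

For~(iii), note that $\sum c_{ij}u^iv^j$ has multiplicity at least $l$ if and
only if $\sum c_{ij}Q(i,j) = 0$ for all polynomials $Q$ of degree less than $l$.
Multiplying the $c_{ij}$ by the values of an equation of $L_l$ gives
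a polynomial of multiplicity at least $l-1$. It is non-zero if the original
one is, since $l$ collinear points support nothing of multiplicity at least
$l$. So the rest supports a non-zero polynomial of multiplicity at least $e$,
which the two sets in question do not.
\end{proof}

\begin{proposition}
\label{prop:pairs}
Assume that no disjoint pair has a member of multiplicity one, and that there
is a disjoint pair of multiplicities at most $k \le 5$. Then, for some ordering
of $a,b,c$, we have $(B_n)$ with $3 \le n \le k$, or $(C)$ and $k \ge 4$, or
$(D)$ and $k=5$, or else $(a,b,c) = (10,9,7)$ and there is an irreducible
polynomial of degree $100$ and multiplicity four.
\end{proposition}

\begin{proof}
Let $f,g$ be the pair and $m,n \ge 2$ their multiplicities. No toric fixed
point lies on both curves, so we may assume that $V(f)$ avoids $[0,1,0]$ and
$[0,0,1]$. Applying~\eqref{eq:bezout} to $g$ and a non-zero partial derivative
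gives
$$
\deg(g)^2 \ > \ n(n-1)abc \ \ge \ 60n(n-1) \ > \ m^2n^2.
$$
Hence $\deg(f) < abc$. So $V(f)$ contains $[1,0,0]$, and $V(g)$ does not.

Let $\Delta_f,\Delta_g$ be the triangles of $f$ and $g$. The side of $\Delta_f$
belonging to $x$ has lattice end points, and the opposite vertex of
$\Delta_g$ is a lattice point. If $\gamma$ is the lattice length of this side,
then $\deg(f) = \gamma bc$. As $a$ divides $\deg(g)$, we get $\gamma \mid mn$.

Choose $u,v$ so that the first coordinate realizes the lattice width $W$ of
$\Delta_f$. Let $H$ be the length of its longest vertical chord, so that
$WH = \deg(f)^2/(abc)$. The binomial given by $v-1$ has degree $\deg(f)/H$ and
belongs to no disjoint pair. Thus~\eqref{eq:bezout}, applied to it and to $f$
and $g$ respectively, gives
$$
W \ > \ m \ > \ H.
$$
After reflections, a shear and a translation, the vertices of $\Delta_f$ are
$$
(0,0), \qquad (W,\sigma W), \qquad (\theta W, \sigma\theta W + H),
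\qquad\quad 0 \le \sigma < 1, \quad 0 \le \theta \le 1,
$$
and $(0,0)$ is an end point of the side belonging to $x$. Put
$\delta := 1-H/W > 0$. The widths of $\Delta_f$ with respect to $j$ and $j-i$ are
at least $W$, which means
\begin{equation}
\label{eq:reduced}
\sigma\theta \ \ge \ \delta, \qquad\qquad (1-\sigma)(1-\theta) \ \ge \ \delta.
\end{equation}
Hence $\delta \le \sigma(1-\sigma) \le 1/4$, and the slopes $\alpha,-\beta$ of the
two upper sides satisfy $\alpha \ge 1/\theta$ and $\beta \ge \theta/(1-\theta)$.
Below, (i), (ii) and (iii) refer to Lemma~\ref{lem:tests}.

First suppose that the lower side belongs to $x$. Then $W$ and $e := \sigma W$
are integers. From $m < W \le 4H/3 < 4m/3$ we get $W = m+1$ and $m \in \{4,5\}$.
So $\delta > 1/W$, and~\eqref{eq:reduced} gives $\theta > 1/e$ and
$1-\theta > 1/(W-e)$. Up to symmetry, $(W,e)$ is $(5,2)$, $(6,2)$ or $(6,3)$.
With its top vertex at the origin, $\Delta_g$ is given by $j \le \alpha i$,
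$j \le -\beta i$ and $ei-Wj \le mn$. We obtain the following lower bounds for
$ei-Wj$ on column $i$; they keep growing with $|i|$.
$$
\begin{array}{c|cc|ccccccc|c}
(W,e) & \alpha > & \beta > & i=-4 & -3 & -2 & -1 & 1 & 2 & 3 & n \\
\hline
(5,2) & 3/2 & 1   & 27 & 19 & 16 & 8  & 12 & 19 & 26 & 2,3,4,5 \\
(6,2) & 4/3 & 1   & 28 & 24 & 14 & 10 & 14 & 22 & 30 & 2,4 \\
(6,3) & 3/2 & 1/2 & 30 & 21 & 18 & 9  & 9  & 18 & 21 & 3
\end{array}
$$
The last column uses $\gamma \mid mn$. Test~(i) excludes all cases except
$(W,e) = (5,2)$ with $n=5$. There, the lone points $(-3,-5)$, $(-2,-4)$,
$(2,-3)$ violate~(ii).

So the upper left side belongs to $x$, and the top vertex is a lattice point
$(p,T)$. We let the lower side belong to $y$. The
inequalities~\eqref{eq:reduced} give $T \ge W$, $\sigma W \le T-p$ and $p<H$.
Together with $H = T-\sigma p < m < W$, this yields
$$
1 \le T-m < p < m,
\qquad
\frac{T-m}{p} < \sigma < \frac{T-p}{m},
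\qquad
\beta \ge \frac{p}{W-p}.
$$
Move the right vertex of $\Delta_g$ to the origin and reflect $\Delta_g$ in the
vertical axis. Then
\begin{align*}
\Delta_f &= \{\sigma i \le j, \quad pj \le Ti, \quad j \le T-\beta(i-p)\}, \\
\Delta_g &= \{-\sigma i \le j \le \beta i, \quad Ti+pj \le mn\}.
\end{align*}
Write $\sigma = e/d$ and $\beta = e'/d'$ in lowest terms.

Suppose $(p,T) = (m-1,2m-2)$. Then $m \ge 3$ and
$W < (m-1)^2/(m-2) \le m+1$, which gives $\beta > m-2$. By~(i), column $m$ of
$\Delta_f$ is non-empty, so $\beta \le m-1$. The weights are $a = de'+d'e$,
$b = 2d'+e'$ and $c = 2d-e$. Thus $2a = eb+e'c$, with $e/c = \sigma/(2-\sigma)$
and $e'/b = \beta/(2+\beta)$. This is $(B_m)$.

Seven triples $(m,p,T)$ remain. The next table gives lower bounds for $Ti+pj$
on column $i$ of $\Delta_g$. They increase with $i$, and they show that the
lattice points of $\Delta_g$ lie in columns $0,\ldots,n$. So~(ii) applies to $g$.
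The last column lists the $n$ allowed by~(i) and by $\gamma \mid mn$.
$$
\begin{array}{c|c|c|ccccc|c}
\text{Case} & (m,p,T) & \sigma \in & i=2 & 3 & 4 & 5 & 6 & n \\
\hline
1 & (4,2,5) & (1/2,3/4) & 8  & 11 & 16 & 19 & 22 & 2,3,4,5 \\
2 & (4,3,5) & (1/3,1/2) & 10 & 12 & 17 & 19 & 24 & 3,5 \\
3 & (5,2,6) & (1/2,4/5) & 10 & 14 & 18 & 24 & 28 & 2,4 \\
4 & (5,3,6) & (1/3,3/5) & 9  & 15 & 18 & 24 & 27 & 3 \\
5 & (5,4,6) & (1/4,2/5) & 12 & 14 & 20 & 26 & 28 & 4 \\
6 & (5,3,7) & (2/3,4/5) & 11 & 15 & 19 & 26 & 30 & 3,4 \\
7 & (5,4,7) & (1/2,3/5) & 10 & 17 & 20 & 27 & 30 & 2,4
\end{array}
$$
By~(i), the triangle $\Delta_f$ contains a lattice point with $i \ge m$; we call
such a point \emph{far}. We always apply~(iii) to the set of all lattice points
permitted by the current bounds on $\sigma$ and $\beta$.

\smallskip
\noindent
\emph{Case 1.}
A far point has $j \ge 3$, so $\beta \le 1$. Column $n$ of $\Delta_g$ is a lone
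point with $j<0$. By~(ii), the point $(1,0)$ is not lone, so $\beta = 1$.
If $\sigma > 2/3$, removing the lines $i=2$ and $j=i$ from $\Delta_f$ leaves
$(1,2)$, $(3,4)$, $(4,3)$, against~(iii). So $1/2 < \sigma \le 2/3$. The weights
are $(d+e,\,7,\,5d-2e)$, and $(C)$ holds.

\smallskip
\noindent
\emph{Case 2.}
We have $\beta < 3$, since otherwise the only possible far point is $(4,2)$,
and the lone points $(0,0)$, $(1,1)$, $(4,2)$ of $\Delta_f$ violate~(ii).
For $n=3$, the lone points $(0,0)$, $(2,0)$, $(3,-1)$ of $\Delta_g$ violate~(ii).
For $n=5$, removing $i=2$, $j=0$, $i+j=3$ from $\Delta_g$ leaves $(1,1)$,
$(3,\pm 1)$, against~(iii).

\smallskip
\noindent
\emph{Case 3.}
A far point has $j \ge 3$, so $\beta \le 1$. If $\beta = 1$, it is $(5,3)$, and
$\sigma \le 3/5$. Then the weights are $(d+e,\,4,\,3d-e)$ with
$3/2 \le c/a < 5/3$, and $(D)$ holds.

If $\beta<1$, then $(0,0)$ and $(1,0)$ are lone in $\Delta_g$. By~(ii), column $n$
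has at least two points. This forces $n=4$ and $\sigma \ge 3/4$, hence
$W \le 16/3$ and $\beta \ge 3/5$. Removing $i=2$ and $j=i$ from $\Delta_f$ leaves
$(1,2)$, $(1,3)$, $(3,4)$, $(3,5)$, $(4,3)$, $(5,4)$. The conics through the first
four points are spanned by $(i-1)(i-3)$ and $(j-i-1)(j-i-2)$. None contains both
remaining points, against~(iii).

\smallskip
\noindent
\emph{Case 4.}
The point $(3,-1)$ is lone in $\Delta_g$, so~(ii) gives $\beta \ge 1$.
If $\sigma \ge 1/2$, then $\frac{3}{5}\Delta_g$ contains the admissible set
$(0,0)$, $(1,0)$, $(1,1)$, $(2,-1)$. The resulting polynomial of multiplicity two
and $f$ contradict~\eqref{eq:bezout}. So $\sigma < 1/2$. If $\beta < 2$, removing
$j=0$ from $\Delta_g$ leaves $(1,1)$, $(2,1)$, $(3,-1)$, against~(iii).
So $\beta \ge 2$. The far point must then be $(5,2)$, whence $\beta = 2$ and
$\sigma \le 2/5$. The weights are $(2d+e,\,4,\,2d-e)$ with $7/5 < a/c \le 3/2$.
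Exchanging $a$ and $c$ gives $(D)$.

\smallskip
\noindent
\emph{Case 5.}
If $\sigma < 1/3$, the lone points $(0,0)$, $(3,0)$, $(4,-1)$ of $\Delta_g$
violate~(ii). If $\beta < 3$, removing $j=0$ and $i+j=3$ from $\Delta_g$ leaves
$(1,1)$, $(2,2)$, $(3,-1)$, against~(iii). So $\sigma \ge 1/3$ and $\beta \ge 3$.

Now the far points are among $(5,2)$ and $(5,3)$. As $(0,0)$ and $(1,1)$ are lone
in $\Delta_f$, both occur by~(ii), and $\beta = 3$. If $\sigma > 1/3$, removing
$i=4$ and $j=i$ from $\Delta_f$ leaves $(2,1)$, $(2,3)$, $(3,2)$, $(3,4)$, $(5,2)$,
$(5,3)$. The conics through the first four points are spanned by $(i-2)(i-3)$
and $(j-i)^2-1$. None contains both remaining points, against~(iii).
So $\sigma = 1/3$. The weights are $(10,9,7)$, and $\deg(g) = 100$.

\smallskip
\noindent
\emph{Case 6.}
A far point has $j \ge 4$, so $\beta \le 3/2$. For $n=3$, removing $j=0$ from
$\Delta_g$ leaves $(1,1)$, $(2,-1)$, $(3,-2)$. For $n=4$, removing $i=2$ and
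$i+j=1$ leaves $(0,0)$, $(1,1)$, $(3,-1)$. Both contradict~(iii).

\smallskip
\noindent
\emph{Case 7.}
The triangle $\Delta_g$ has the lone points $(0,0)$, $(1,0)$, $(2,-1)$ if $n=2$,
and $(0,0)$, $(3,-1)$, $(4,-2)$ if $n=4$. Both contradict~(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:five}}

We verify generation by counting colengths, a method due to Huneke~\cite{Hu}.
The following lemma is a variant of the main criterion of~\cite{GNS1}.

\begin{lemma}
\label{lem:length}
Let $2 \le \nu \le m$, and let $f \in I^{(m)}$ and $g \in I^{(\nu)}$ be homogeneous
with $\dim_\KK S/\bangle{y,f,g} = m\nu b$. Let $\bigoplus K_jt^{-j}$ be the
subalgebra of $\cox(X)$ generated in Rees multiplicity at most $m$. If
$$
\dim_\KK S/(K_j + \bangle{y,g}) \ \le \ b\Bigl(\nu j - \binom{\nu}{2}\Bigr)
\qquad \text{for } \nu < j \le m+\nu-2,
$$
then this subalgebra equals $\cox(X)$.
\end{lemma}

\begin{proof}
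Let $\mathfrak{m}$ be the maximal ideal of the two-dimensional regular local
ring $S_I$. The length of $S_I/\bangle{f,g}$ is at least $m\nu$, and
$I+\bangle{y}$ has colength $b$. The associativity formula for multiplicities
thus shows that $\bangle{f,g}$ is $I$-primary and that this length equals $m\nu$.
So $f,g$ have coprime leading forms of degrees $m,\nu$ in $S_I$.

For $j \ge \nu-1$, put $L_j := S \cap (gS_I + \mathfrak{m}^j)$. Then $y$ is not a
zero divisor modulo $L_j$, and $L_j + \bangle{y}$ has colength
$b(\nu j - \binom{\nu}{2})$. We claim $L_j = K_j + \bangle{g}$. For
$j = \nu-1,\nu$, both sides equal $I^{(j)}$. For $\nu < j \le m+\nu-2$, the claim
follows from the assumption and Nakayama's lemma. The exact sequence
$$
0 \ \to \ S/L_j \ \xrightarrow{\ f\ } \ S/(fL_j + \bangle{g})
\ \to \ S/\bangle{f,g} \ \to \ 0
$$
shows that $fL_j + \bangle{g}$ is $I$-primary. By coprimality of the leading
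forms, $\mathfrak{m}^{j+m} = f\mathfrak{m}^j + g\mathfrak{m}^{j+m-\nu}$. Hence
$L_{j+m} = fL_j + \bangle{g}$, and the claim follows for all $j \ge \nu-1$.
It gives $I^{(j)} = K_j + gI^{(j-\nu)}$, so $I^{(j)} = K_j$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
We show that (i) implies (ii). If some disjoint pair has a member of
multiplicity one, Theorem~\ref{thm:one} gives $(A_n)$ with $n \le k$. Otherwise,
by Remark~\ref{rem:hkl} and Proposition~\ref{prop:pairs}, it remains to exclude
$(a,b,c) = (10,9,7)$, where we are given an irreducible $g$ of degree $100$ and
multiplicity four.

Define the excess of a polynomial of degree $d$ and multiplicity $\mu$ as
$d-25\mu$. It is zero for $g$, and by~\eqref{eq:bezout} it is positive for every
other irreducible polynomial. Counting monomials gives
$\dim S_{178} = 29 > \binom{8}{2}$, so $I^{(7)}_{178} \ne 0$. All its non-zero
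elements have multiplicity exactly seven and excess three. By~(i), one of them
is a product of irreducible factors of multiplicities at most five.

Factors of multiplicity zero have excess at least seven. Factors of
multiplicity one have excess at least two, as $\dim S_{26} = 1$. There is no
factor of multiplicity two, since it would need four monomials, whereas
$\dim S_d = 3$ for $d = 51,52,53$. Hence there are two factors, of multiplicities
three and four, and their degrees are $(76,102)$, $(77,101)$ or $(78,100)$.
A monomial $x^iy^jz^l$ of degree $d$ satisfies
$$
j-2i \equiv 4d \bmod 7, \qquad\qquad -d/5 \le j-2i \le d/9.
$$
So the monomials lie on three parallel lines for $d = 76,78$, and on four for
$d = 101$. This contradicts Lemma~\ref{lem:tests}~(i).

We show that (ii) implies (i), together with the supplement.
Theorem~\ref{thm:one} covers $(A_n)$. In the other cases we apply
Lemma~\ref{lem:length}. Each time we specify Laurent monomials $u,v$ of degree
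zero such that $u^iv^j$ has $y$-exponent $dj-ei$, and we put $\sigma := e/d$.
Let $[J_0 \,|\, \ldots \,|\, J_\mu]$ denote a polynomial given by
Lemma~\ref{lem:exist} for the admissible set with columns $J_0,\ldots,J_\mu$ at
$i = 0,\ldots,\mu$. We write $[J_0 \,|\, \ldots \,|\, J_\mu]^-$ if the columns sit at
$i = 0,-1,\ldots,-\mu$ instead. Curves with such supports appear
in~\cite{GGK1,GGK2}. We regard a Laurent polynomial as an element of $S$
divisible by no variable. Congruences are up to non-zero scalars. They are
modulo $y$ for $g$, and modulo $\bangle{y,g}$ otherwise. They can be read off from
the supports, since in each case only one monomial survives.

\smallskip
\noindent
\emph{Case $(B_n)$.}
As $a \notin \bangle{b,c}$, the numbers $q,r$ are not both even. It follows that
$d := (c+q)/2$ and $d' := (b-r)/2$ are integers. Put $e := q$,
$u := x^2y^{-e}z^{-r}$ and $v := x^{-1}y^dz^{-d'}$. Then
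$\frac{n-2}{n-1} < \sigma \le \frac{n-1}{n}$ and $n-2 < r/d' \le n-1$. Take
\begin{align*}
g &:= [0 \,|\, J_1 \,|\, \ldots \,|\, J_{n-1}]^- \equiv x^n,
& J_i &:= \{1-i,\ldots,n-2i\}, \\
f &:= [0 \,|\, J'_1 \,|\, \ldots \,|\, J'_{n-1} \,|\, n-1] \equiv z^{(n-1)b},
& J'_i &:= \{i,\ldots,2i\}.
\end{align*}
Moreover, $h_1 := v-1 \equiv xz^{d'}$ and $h_2 := uv-1 \equiv z^{b-d'}$.
For $n \le j \le 2n-3$, the ideal $K_j$ contains $fh_1^ih_2^{j-n-i}$ for
$0 \le i \le j-n$, and $h_1^ih_2^{j-i}$ for $j-n < i < n$. Adding up their
$z$-exponents bounds the colength of $K_j + \bangle{y,g}$ by
$$
\sum_{i=0}^{n-1} \bigl(id' + (j-i)(b-d')\bigr) + (j-n+1)(nd'-b)
\ = \ b\Bigl((n-1)j - \binom{n-1}{2}\Bigr).
$$
So Lemma~\ref{lem:length} applies with $(m,\nu) = (n,n-1)$.

\smallskip
\noindent
\emph{Case $(C)$.}
Put $d := (2a+c)/7$, $e := (5a-c)/7$, $u := x^5y^{-e}z^{-1}$ and
$v := x^{-2}y^dz^{-1}$. Then $1/2 < \sigma \le 2/3$. We have $v-1 \equiv x^2z$,
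$uv-1 \equiv z^2$ and
\begin{gather*}
g := [0 \,|\, 0,1 \,|\, {-1}]^- \equiv x^8,
\qquad
h := [0 \,|\, 1,2,3 \,|\, 2,3 \,|\, 2] \equiv xz^5, \\
f := [0 \,|\, 1,2 \,|\, 2,\ldots,5 \,|\, 2,3,4 \,|\, 3] \equiv z^7.
\end{gather*}
Modulo $\bangle{y,g}$, the ideals $K_3$ and $K_4$ therefore contain
$$
\bangle{z^6,\, xz^5,\, x^4z^4,\, x^6z^3},
\qquad
\bangle{z^7,\, x^3z^6,\, x^6z^5}.
$$
The colengths are $35$ and $49$, as required for $(m,\nu) = (4,2)$.

\smallskip
\noindent
\emph{Case $(D)$.}
Here $a,c$ are odd, and $4 \mid a+c$ because $c \notin \bangle{4,a}$. Put
$d := (a+c)/4$ and $v := x^{-1}y^dz^{-1}$, so that $v-1 \equiv xz$. Note that
$c/a \ne 3/2$.

If $c/a > 3/2$, put $e := (3a-c)/4$ and $u := x^3y^{-e}z^{-1}$. Then
$1/2 < \sigma < 3/5$. With $g,h$ given by the same supports as in Case~$(C)$,
we have $g \equiv x^5$, $h \equiv z^5$, $uv-1 \equiv z^2$ and
$$
f := [0 \,|\, 1,2,3 \,|\, 2,\ldots,6 \,|\, 2,\ldots,5 \,|\, 3,4 \,|\, 3] \equiv z^8.
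$$
Modulo $\bangle{y,g}$, the ideals $K_3,K_4,K_5$ contain
$$
\bangle{z^5,\, x^2z^4,\, x^3z^3},
\qquad
\bangle{z^7,\, xz^6,\, x^3z^5,\, x^4z^4},
\qquad
\bangle{z^8,\, x^2z^7,\, x^4z^6}.
$$
The colengths are $20$, $28$, $36$, as required for $(m,\nu) = (5,2)$.

If $c/a < 3/2$, exchange $a$ and $c$, and then put $e := (a-c)/2$ and
$u := x^2y^{-e}z^{-2}$. Now $1/3 < \sigma < 2/5$. We have $u-1 \equiv x^2$,
$uv-1 \equiv z^3$ and
\begin{gather*}
g := [0 \,|\, 0,1,2 \,|\, 0,1 \,|\, {-1}]^- \equiv x^5,
\qquad
[0 \,|\, 1,2 \,|\, 1] \equiv z^5, \\
f := [0 \,|\, 1,2 \,|\, 1,\ldots,4 \,|\, 2,\ldots,6 \,|\, 2,3,4 \,|\, 2] \equiv z^{12}.
\end{gather*}
Modulo $\bangle{y,g}$, the ideals $K_4,K_5,K_6$ contain the monomials
$x^iz^{l_i}$, where $(l_0,\ldots,l_4)$ is
$$
(10,9,7,6,4), \qquad (12,11,10,8,7), \qquad (15,13,12,11,9)
$$
respectively. The sums are $36$, $48$, $60$, as required for $(m,\nu) = (5,3)$.
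\end{proof}

\end{document}
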